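\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ug}{u_{\gamma}}

\begin{document}

\title[The Cahn--Hilliard limit of the Ising--Kac--Kawasaki equation]
{A short proof of the Cahn--Hilliard limit for the fluctuating
Ising--Kac--Kawasaki equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu proved that a regularized fluctuating Ising--Kac--Kawasaki equation in one
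dimension converges near criticality to the stochastic Cahn--Hilliard equation,
along some sequence of the Kac parameter $\gamma$ and the noise parameter
$\delta$. We give a short proof that needs neither entropy nor compactness. It
applies It\^o's formula twice: to the squared $L^2$-norm of the solution, and to
its squared $H^{-1}$-distance from a mollification of the limit. The argument
yields convergence whenever $\delta\to0$ and $\gamma=o(\delta^3)$, in a stronger
topology, and it also covers the double-well potential.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Under Kawasaki dynamics, the spins of an Ising model with a Kac interaction of
range $\gamma^{-1}$ are exchanged between neighboring sites. Giacomin, Lebowitz
and Presutti \cite{GLP99} described this system by a formal conservative
stochastic PDE. They conjectured that in one dimension, at inverse temperature
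$1+a\gamma^{2/3}$, its rescaled fluctuations are governed by the stochastic
Cahn--Hilliard equation.

The formal equation is too singular for existing solution theories. Wu
\cite{Wu25} therefore mollified the noise, replaced the square root in front of
it by a smooth function $\sigma$, and studied, on the unit torus $\T$,
\begin{equation}\label{IKK}
\begin{split}
\partial_tu_{\gamma,\delta}
={}&\gamma^{-2/3}\partial_{xx}^2u_{\gamma,\delta}
-\gamma^{-2/3}(1+a\gamma^{2/3})\,\partial_x\Big[(1-\gamma^{2/3}u_{\gamma,\delta}^2)\,
J_{\gamma^{1/3}}*\partial_xu_{\gamma,\delta}\Big]\\
&-\sqrt2\,\partial_x\Big(\sigma(1-\gamma^{2/3}u_{\gamma,\delta}^2)\circ\xi_\delta\Big),
\qquad u_{\gamma,\delta}(0)=u_{\gamma,0}.
\end{split}
\end{equation}
Here $J_{\gamma^{1/3}}$ is an interaction kernel $J$ rescaled to width
$\gamma^{1/3}$, and $\xi_\delta$ is a space-time white noise $\xi$ mollified in
space at scale $\delta^{1/3}$. The limiting equation is
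\begin{equation}\label{CH}
\partial_tu=\partial_{xx}^2\Big[V'(u)-\frac D2\partial_{xx}^2u\Big]-\sqrt2\,\partial_x\xi,
\qquad u(0)=u_0,
\end{equation}
where
\[
V'(u)=\frac{u^3}{3}-au,\qquad D=\int J(y)y^2\,dy.
\]
The main theorem of \cite{Wu25}, Theorem 1.1 there, says that for $a<0$ there is
a sequence $(\gamma(n),\delta(n))\to(0,0)$ along which $u_{\gamma,\delta}\to u$
in $L^2([0,T];L^2(\T))$ in probability. The purpose of this paper is to give a
short and direct proof of that theorem.

\subsection{Main results}
Fix $T>0$ and write $Q_T=[0,T]\times\T$. The hypotheses on $J$, $\sigma$ and the
noise, and the notions of solution, are given in Section \ref{sec-2}. For the
initial data we assume the following.

\medskip
\noindent\textbf{Assumption (A).}
The data are $\mathcal F_0$-measurable, $|u_{\gamma,0}|\le\gamma^{-1/3}$,
\[
\sup_{\gamma\in(0,1]}\E\|u_{\gamma,0}\|_{L^2(\T)}^2<\infty,
\]
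and $u_{\gamma,0}\to u_0$ in $H^{-1}(\T)$ almost surely as $\gamma\to0$.

\begin{theorem}\label{thm-main}
Let $a\in\R$ and let Assumption (A) hold. Let $u_{\gamma,\delta}$ and $u$ be weak
solutions of \eqref{IKK} and \eqref{CH}, driven by the same white noise. Then,
along every sequence of parameters with
\begin{equation}\label{regime}
\delta\to0,\qquad \gamma/\delta^3\to0,
\end{equation}
we have
\[
\|u_{\gamma,\delta}-u\|_{L^4(Q_T)}
+\sup_{t\in[0,T]}\|u_{\gamma,\delta}(t)-u(t)\|_{H^{-1}(\T)}\longrightarrow0
\quad\text{in probability}.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{Wu25}: take for instance $\delta(n)=n^{-1}$ and
$\gamma(n)=n^{-4}$. We only have to check that Assumption (A1) of that paper
implies (A). It includes the pointwise bound and the convergence in $H^{-1}$, and
adaptedness of the solutions forces $\mathcal F_0$-measurability. It also
requires
\[
\E\int_{\T}\big(\Psi_\gamma(u_{\gamma,0})+\gamma^{-1/3}\big)dx\le C\gamma^{1/3},
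\]
for the function with $\Psi_\gamma(0)=-\gamma^{-1/3}$, $\Psi_\gamma'(0)=0$ and
$\Psi_\gamma''(\zeta)=\gamma^{1/3}/(1-\gamma^{2/3}\zeta^2)\ge\gamma^{1/3}$.
Integrating twice gives $\Psi_\gamma(\zeta)+\gamma^{-1/3}\ge\frac12\gamma^{1/3}\zeta^2$,
as observed in \cite{Wu25}, and the second moment bound follows.

Theorem \ref{thm-main} also provides an explicit joint scaling regime, a question
left open in \cite[Remark 4.5]{Wu25}, and it removes the restriction $a<0$. The
large deviation and $\Gamma$-convergence theorems of \cite{Wu25} are separate
results and are not treated here.

\begin{remark}
The potential is printed in \cite{Wu25} as $u^4/4-au^2/2$. We read this as a
misprint for $u^4/12-au^2/2$. The nonlinear current in \eqref{IKK} is
$u^2\partial_xu=\frac13\partial_x(u^3)$ to leading order, and $\frac13u^3-au$ is
the expression that is derived in \cite[Section 3.2]{Wu25} and used in the
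passage to the limit in \cite[Proposition 4.3]{Wu25}.
\end{remark}

\subsection{Key ideas and technical comments}
The proof in \cite{Wu25} has two stages. For fixed $\delta$, an entropy estimate
and a fractional time-regularity estimate give tightness. The limit
$\gamma\to0$ is then identified by the Skorokhod--Jakubowski representation and
the Gy\"ongy--Krylov criterion. The limit $\delta\to0$ is taken afterwards, by a
Da Prato--Debussche decomposition. Two observations replace all of these steps.

\smallskip
\textbf{The $L^2$-norm dissipates enough.}
Write $\ug=u_{\gamma,\delta}$, $p=\partial_x\ug$, $q=J_{\gamma^{1/3}}*p$ and
$m=1-\gamma^{2/3}\ug^2\in[0,1]$. Testing \eqref{IKK} with $\ug$ leads to the
expression $p^2-mpq$, and
\begin{equation}\label{identity}
2(p^2-mpq)=(p^2-q^2)+m(p-q)^2+(1-m)(p^2+q^2).
\end{equation}
The first term has nonnegative integral and the other two are nonnegative. They
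control $\ug\partial_x\ug$, as the entropy does in \cite{Wu25}, and they also
show that $p-q$ is small. As a result, $\ug$ solves a nonlocal Cahn--Hilliard
equation with constant mobility and additive noise, up to small errors.

\smallskip
\textbf{The mollified limit is a good comparison function.}
Mollifying $u$ with the kernel that defines $\xi_\delta$ gives, at no cost, a
function that is smooth in space and driven by $\xi_\delta$. It solves the same
nonlocal equation up to an error that vanishes simply because $u\in L^4(Q_T)$.
That equation is stable in $H^{-1}$ by monotonicity, so one estimate handles
$\gamma\to0$ and $\delta\to0$ together. No regularity theory for \eqref{CH} is
needed.

\subsection{Comments on the literature}\

\textbf{Dynamical Ising--Kac models.}
For Glauber dynamics, the nonlinear fluctuation limit was obtained in
\cite{BPRS94,FR95} in one dimension, in \cite{MW17} in two, and in \cite{GMW25}
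in three. The lattice Kawasaki dynamics is studied in Iberti's thesis
\cite{Ibe18} and in the preprint of Zhang \cite{Zha26}, which derives the
stochastic Cahn--Hilliard equation by a Boltzmann--Gibbs principle and
compactness. These works concern the particle system rather than \eqref{IKK}.

\textbf{Conservative stochastic PDEs.}
The solution theory for equations such as \eqref{IKK} is due to Fehrman and Gess
\cite{FG24} and, for nonlocal interactions, to Wang, Wu and Zhang \cite{WWZ22}.
The cancellation between the Stratonovich correction and the quadratic variation
in Proposition \ref{prp-energy} is the one used in \cite{FG24,Wu25}.

\textbf{Nonlocal-to-local limits.}
The closest precedent for Section \ref{sec-4} is the work of Abels and Hurm
\cite{AH24}. They compare the deterministic nonlocal Cahn--Hilliard equation with
constant mobility to a strong solution of the local one by an $H^{-1}$-estimate,
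and we follow that scheme. Monotonicity in $H^{-1}$ also appears in
\cite[Appendix A]{Wu25}, for the limit $\delta\to0$. For $a>0$, Lemma
\ref{lem-garding} is a Fourier version of a compactness inequality from
\cite{DRST20}. Mollifying a rough solution at the price of a commutator is a
classical device \cite{DL89}, and our final stopping argument is that of
Lenglart \cite{Len77}.

\subsection{Structure of the paper}
Section \ref{sec-2} fixes the setting. Section \ref{sec-3} contains the
$L^2$-estimate and the resulting bounds on the error terms. Theorem
\ref{thm-main} is proved in Section \ref{sec-4}.

\section{Preliminaries}\label{sec-2}

\subsection{Notations}
We write $\|\cdot\|_s$ for the norm of $L^s(\T)$, $\|\cdot\|=\|\cdot\|_2$, and
$\langle\cdot,\cdot\rangle$ for the $L^2$-pairing. The mean of $f$ is
$\bar f=\langle f,1\rangle$, and $\Pi f=f-\bar f$. The primitive of $\Pi f$ with
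mean zero is $\partial_x^{-1}f$, so that $\partial_x^{-1}\partial_x=\Pi$. We set
\[
\eps=\gamma^{1/3},\qquad \beta=1+a\eps^2,\qquad \ug=u_{\gamma,\delta}.
\]
Constants $C$ are deterministic and independent of $\gamma$ and $\delta$. In view
of \eqref{regime} we assume throughout that $\eps\le\delta\le1$, and that $\eps$
is small enough that $\frac12\le\beta\le2$ and Lemma \ref{lem-garding} applies.

\subsection{Assumptions on the coefficients and the noise}
As in \cite{Wu25}, $J$ is a smooth even probability density supported in
$(-\frac12,\frac12)$, and
\[
J_\eps*f(x)=\int_\R J(y)f(x-\eps y)\,dy.
\]
In particular $\|J_\eps*f\|\le\|f\|$. Of the hypotheses made there on $\sigma$,
we need only $\sigma\in C^1([0,1])$ and $\sigma(1)=1$. The function
$g(\zeta)=\sigma(1-\eps^2\zeta^2)$ then satisfies
\begin{equation}\label{g}
|g(\zeta)|\le C,\qquad |g(\zeta)-1|\le C\eps^2\zeta^2,\qquad
g'(\zeta)^2\le C\eps^4\zeta^2\le C\eps^3|\zeta|
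\qquad\text{for }|\zeta|\le\eps^{-1}.
\end{equation}

Let $(B^k)_{k\ge0}$ be independent Brownian motions with respect to a complete
filtration $(\mathcal F_t)$, and let $(e_k)_{k\ge0}$ be the real Fourier basis.
Let $\eta$ be a smooth compactly supported probability density, let $\eta_\delta$
be the periodization of $\delta^{-1/3}\eta(\delta^{-1/3}\cdot)$, and put
$f_k=\eta_\delta*e_k$. The noises are $\xi=\sum_ke_k\dot B^k$ and
$\xi_\delta=\sum_kf_k\dot B^k$. By Parseval's identity, at every point of $\T$,
\begin{equation}\label{F}
F_1:=\sum_kf_k^2=\|\eta_\delta\|^2\le C\delta^{-1/3},\qquad
\sum_kf_k\partial_xf_k=0,\qquad
F_3:=\sum_k(\partial_xf_k)^2=\|\partial_x\eta_\delta\|^2\le C\delta^{-1}.
\end{equation}

\subsection{Weak solutions}
Stochastic equations are understood after testing with smooth functions of $x$
and integrating over $[0,t]$, for every $t\in[0,T]$. We keep the abbreviations
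\[
p=\partial_x\ug,\qquad q=J_\eps*p,\qquad m=1-\eps^2\ug^2.
\]

\begin{definition}\label{def-1}
A weak solution of \eqref{IKK} is a predictable $L^2(\T)$-valued process $\ug$
such that, almost surely, $|\ug|\le\eps^{-1}$, $\ug\in L^2([0,T];H^1(\T))$,
$\ug(0)=u_{\gamma,0}$, and
\begin{equation}\label{IKK-ito}
d\ug=\partial_xj\,dt-\sqrt2\sum_k\partial_x\big(g(\ug)f_k\big)dB^k,
\qquad j=\eps^{-2}(p-\beta mq)+F_1g'(\ug)^2p.
\end{equation}
\end{definition}

\begin{definition}\label{def-2}
A weak solution of \eqref{CH} is a predictable $H^{-1}(\T)$-valued process $u$
such that, almost surely, $u\in C([0,T];H^{-1}(\T))\cap L^4(Q_T)$, $u(0)=u_0$, and
\begin{equation}\label{CH-ito}
du=\partial_{xx}^2\mu(u)\,dt-\sqrt2\sum_k\partial_xe_k\,dB^k,
\qquad \mu(u)=-\frac D2\partial_{xx}^2u+V'(u).
\end{equation}
\end{definition}

Definition \ref{def-1} is \cite[Definition 2.1]{Wu25}; the last term of $j$ is
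the Stratonovich-to-It\^o correction. Definition \ref{def-2} is
\cite[Definition 2.2]{Wu25} without the condition $u\in L^2([0,T];H^1(\T))$,
which is too much to ask under white noise. Dropping it only makes Theorem
\ref{thm-main} stronger. For well-posedness see \cite{WWZ22,Wu25} for
\eqref{IKK}, and \cite{DD96,Zha26} for \eqref{CH}. Our proof applies to any given
solutions and uses none of these results. Testing with $1$ shows that both
equations conserve the mean.

We shall use the following standard form of It\^o's formula; see \cite{Kry13} for
general versions.

\begin{lemma}\label{lem-ito}
Let $s\in\{0,1\}$ and $dX=b\,dt+\sum_kZ_k\,dB^k$, where $X,Z_k$ are predictable
with values in $L^2(\T)$ and $b$ is predictable with values in $H^{-s}(\T)$.
Suppose that, almost surely, $X\in L^\infty([0,T];L^2(\T))$ and
\[
\int_0^T\Big((1+\|X\|_{H^s})\|b\|_{H^{-s}}+\sum_k\|Z_k\|^2\Big)dt<\infty.
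\]
Then, for a continuous local martingale $M$ with $M_0=0$,
\[
d\|X\|^2=\Big(2\langle b,X\rangle+\sum_k\|Z_k\|^2\Big)dt+dM.
\]
\end{lemma}

\begin{proof}
Apply the finite-dimensional formula to the projection of $X$ on the first $n$
Fourier modes, and let $n\to\infty$. By dominated convergence the $dt$-integrals
converge, and the difference between the martingale term and
$M=2\sum_k\int_0^\cdot\langle X,Z_k\rangle dB^k$ has quadratic variation tending
to zero almost surely.
\end{proof}

\section{Uniform estimates}\label{sec-3}

\subsection{Energy dissipation estimate}
Both applications of It\^o's formula produce the quadratic form
\[
\cG(f)=\beta\eps^{-2}\big(\|f\|^2-\|J_\eps*f\|^2\big)-2a\|f\|^2.
\]
For $a\le0$ it is nonnegative. A reader interested only in the case treated in
\cite{Wu25} may therefore skip the next lemma and put $K=0$ everywhere.

\begin{lemma}\label{lem-garding}
There is $K\ge0$ such that $\cG(\partial_xf)\ge-K\|f\|^2$ for all $f\in H^1(\T)$
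and all small $\eps$.
\end{lemma}

\begin{proof}
Let $a>0$, so that $\beta\ge1$. The function
$\hat J(\theta)=\int J(y)\cos(\theta y)dy$ has modulus less than $1$ for
$\theta\ne0$, tends to $0$ at infinity, and satisfies
$1-\hat J(\theta)^2=D\theta^2+O(\theta^4)$. Hence
$1-\hat J(\theta)^2\ge c\min(\theta^2,1)$ for some $c>0$. At frequency
$k\in2\pi\mathbb Z$, the multiplier of $f\mapsto\cG(\partial_xf)$ is thus at
least $k^2(c\min(k^2,\eps^{-2})-2a)$. If $\eps^{-2}\ge2a/c$, this is nonnegative
when $k^2\ge2a/c$, and at least $-4a^2/c$ otherwise.
\end{proof}

Define the dissipation
\[
\cD=\eps^{-2}\int_{\T}\Big[m(p-q)^2+(1-m)(p^2+q^2)\Big]dx.
\]
Since $0\le m\le1$, $1-m=\eps^2\ug^2$ and $p^2+q^2\ge\frac12(p-q)^2$, we have
\begin{equation}\label{D}
\|\ug p\|^2\le\cD,\qquad \|p-q\|^2\le2\eps^2\cD.
\end{equation}

\begin{proposition}\label{prp-energy}
Under Assumption (A), $\ \E\int_0^T\cD\,dt\le C\delta^{-1}$.
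\end{proposition}

\begin{proof}
Apply Lemma \ref{lem-ito} with $s=1$ to \eqref{IKK-ito}. By \eqref{identity} and
$\eps^{-2}(1-\beta)=-a$, the drift contributes
\begin{align*}
-2\langle j,p\rangle
&=-2\beta\eps^{-2}\int_{\T}(p^2-mpq)\,dx+2a\|p\|^2-2F_1\|g'(\ug)p\|^2\\
&=-\beta\cD-\cG(p)-2F_1\|g'(\ug)p\|^2.
\end{align*}
By \eqref{F}, the noise contributes
\[
2\sum_k\|\partial_x(g(\ug)f_k)\|^2=2F_1\|g'(\ug)p\|^2+2F_3\|g(\ug)\|^2.
\]
The terms with $F_1$ cancel. Lemma \ref{lem-garding}, \eqref{g} and \eqref{F}
now give
\[
d\|\ug\|^2+\tfrac12\cD\,dt\le\big(K\|\ug\|^2+C\delta^{-1}\big)dt+dM.
\]
Multiply by $e^{-Kt}$, integrate up to a localizing sequence of stopping times,
and take expectations. Monotone convergence yields
$\E\int_0^T\cD\,dt\le C(\E\|u_{\gamma,0}\|^2+\delta^{-1})$.
\end{proof}

\subsection{Estimates of the remainders}
Set
\[
L_\eps f=\eps^{-2}(f-J_\eps*f),\qquad
\mu_\gamma(f)=\beta L_\eps f+\frac\beta3f^3-af.
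\]
Since $\eps^{-2}(p-\beta mq)=\beta L_\eps p-ap+\beta\ug^2q$, the current in
\eqref{IKK-ito} can be written as
\begin{equation}\label{current}
j=\partial_x\mu_\gamma(\ug)+r,\qquad r=\beta\ug^2(q-p)+F_1g'(\ug)^2p.
\end{equation}

\begin{lemma}\label{lem-remainder}
Let $\Lambda=1+\bar u_{\gamma,0}^{\,4}+\cD$. Almost surely, for almost every $t$,
\[
\|r\|+F_1\|g(\ug)-1\|^2\le C\eps\Lambda.
\]
Moreover, $\eps\int_0^T\Lambda\,dt\to0$ in probability under \eqref{regime}.
\end{lemma}

\begin{proof}
For almost every $t$, the function $\ug(t)$ lies in $H^1(\T)$, so it takes its
mean value $\bar u_{\gamma,0}$ at some point. Integrating
$\partial_x(\ug^2)=2\ug p$ from that point and using \eqref{D}, we get
\[
\|\ug\|_\infty^2\le\bar u_{\gamma,0}^{\,2}+2\|\ug p\|\le3\Lambda^{1/2}.
\]
Also $F_1\le C\eps^{-1}$, because $\eps\le\delta$. Hence \eqref{g} and \eqref{D}
give
\[
\|r\|\le2\|\ug\|_\infty^2\|p-q\|+C\eps^2\|\ug p\|\le C\eps\Lambda,
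\qquad
F_1\|g(\ug)-1\|^2\le C\eps^3\|\ug\|_\infty^4\le C\eps\Lambda.
\]
Finally, $\bar u_{\gamma,0}\to\bar u_0$ almost surely, and
$\eps\,\E\int_0^T\cD\,dt\le C\eps/\delta\to0$ by Proposition \ref{prp-energy}.
\end{proof}

\section{Convergence of $\{u_{\gamma,\delta}\}$}\label{sec-4}

All limits in this section are taken along a sequence satisfying
\eqref{regime}. We compare $\ug$ with
\[
v=\eta_\delta*u+(\bar u_{\gamma,0}-\bar u_0),
\]
where the constant is added so that $v$ and $\ug$ have the same mean. This
constant tends to zero almost surely. Mollifiers converge strongly in
$L^4(Q_T)$, and uniformly on the compact set $u([0,T])\subset H^{-1}(\T)$.
Therefore
\begin{equation}\label{v-to-u}
v\to u\quad\text{in }L^4(Q_T)\text{ and in }C([0,T];H^{-1}(\T)),
\quad\text{almost surely}.
\end{equation}
Convolving \eqref{CH-ito} with $\eta_\delta$ gives
\begin{equation}\label{v-eq}
dv=\partial_{xx}^2\big[\mu_\gamma(v)-\rho\big]dt-\sqrt2\sum_k\partial_xf_k\,dB^k,
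\qquad \rho:=\mu_\gamma(v)-\eta_\delta*\mu(u).
\end{equation}

\begin{lemma}\label{lem-consistency}
Almost surely, $\rho\to0$ in $L^{4/3}(Q_T)$.
\end{lemma}

\begin{proof}
We have
\[
\rho=\Big[\beta L_\eps v+\frac D2\partial_{xx}^2v\Big]
+\Big[\frac\beta3v^3-av-\eta_\delta*V'(u)\Big].
\]
Since $J$ is even, Taylor's formula with integral remainder gives
$\|L_\eps v+\frac D2\partial_{xx}^2v\|_4\le C\eps^2\|\partial_x^4v\|_4$. Moreover
$|\beta-1|\le C\eps^2$, and $\|\partial_x^iv\|_4\le C\delta^{-i/3}\|u\|_4$ for
$i=2,4$. So the first bracket is bounded in $L^4(Q_T)$ by
$C\eps^2\delta^{-4/3}\|u\|_{L^4(Q_T)}$, which tends to zero as $\eps\le\delta$.
In the second bracket, $\frac\beta3v^3-av\to V'(u)$ in $L^{4/3}(Q_T)$ by
\eqref{v-to-u}, and $\eta_\delta*V'(u)$ has the same limit because
$V'(u)\in L^{4/3}(Q_T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\textbf{Step 1. The $H^{-1}$-estimate.}
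Let $h=\ug-v$ and $w=\partial_x^{-1}h$. Since $h$ has mean zero, $\partial_xw=h$.
By \eqref{IKK-ito}, \eqref{current} and \eqref{v-eq},
\[
dw=\Big(\partial_x\big[\mu_\gamma(\ug)-\mu_\gamma(v)+\rho\big]+\Pi r\Big)dt
-\sqrt2\sum_k\Pi\big[(g(\ug)-1)f_k\big]dB^k.
\]
The drift equals $\Pi j-\partial_x\eta_\delta*\mu(u)$, which almost surely lies
in $L^1([0,T];L^2(\T))$. Lemma \ref{lem-ito} with $s=0$, an integration by parts
and \eqref{F} give
\begin{equation}\label{ito-w}
d\|w\|^2+2\langle h,\mu_\gamma(\ug)-\mu_\gamma(v)\rangle dt
\le\Big(-2\langle h,\rho\rangle+2\langle w,r\rangle+2F_1\|g(\ug)-1\|^2\Big)dt+dM.
\end{equation}
On the left we use $2\langle h,J_\eps*h\rangle\le\|h\|^2+\|J_\eps*h\|^2$, the
inequality $(y-z)(y^3-z^3)\ge\frac14(y-z)^4$, and Lemma \ref{lem-garding}:
\[
2\langle h,\mu_\gamma(\ug)-\mu_\gamma(v)\rangle
\ge\cG(h)+\frac\beta6\|h\|_4^4\ge-K\|w\|^2+\frac1{12}\|h\|_4^4.
\]
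On the right of \eqref{ito-w} we use Young's inequality
$2|\langle h,\rho\rangle|\le\frac1{24}\|h\|_4^4+C\|\rho\|_{4/3}^{4/3}$ and Lemma
\ref{lem-remainder}. The result is
\begin{equation}\label{stability}
d\|w\|^2+\frac1{24}\|h\|_4^4\,dt
\le K\|w\|^2dt+C\Big(\|\rho\|_{4/3}^{4/3}+\eps\Lambda(1+\|w\|)\Big)dt+dM.
\end{equation}

\textbf{Step 2. Conclusion.}
Consider the continuous adapted processes
\[
Y_t=e^{-Kt}\|w(t)\|^2+\frac1{24}\int_0^te^{-Ks}\|h\|_4^4\,ds,
\qquad
A_t=\|w(0)\|^2+C_0\int_0^t\Big(\|\rho\|_{4/3}^{4/3}+\eps\Lambda\Big)ds,
\]
and the local martingale $N_t=\int_0^te^{-Ks}dM_s$. If $Y\le1$ on $[0,t]$, then
$\|w\|\le e^{KT/2}$ there. Hence, for a suitable constant $C_0$,
\eqref{stability} gives
\begin{equation}\label{domination}
Y_t\le A_t+N_t\qquad\text{whenever }\sup_{s\le t}Y_s\le1.
\end{equation}
By Assumption (A), $\|w(0)\|\le C\|u_{\gamma,0}-\eta_\delta*u_0\|_{H^{-1}}\to0$
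almost surely. Together with Lemmas \ref{lem-remainder} and
\ref{lem-consistency}, this shows that $A_T\to0$ in probability.

Fix $\kappa\in(0,1)$ and let
\[
\tau=T\wedge\inf\{t:\ Y_t\ge\kappa\ \text{or}\ A_t\ge\kappa^2\}.
\]
If $\tau>0$, then \eqref{domination} gives
$\kappa^2+N_{t\wedge\tau}\ge Y_{t\wedge\tau}\ge0$ for all $t$. If $\tau=0$, then
$N_{t\wedge\tau}=0$. Thus $\kappa^2+N_{t\wedge\tau}$ is a nonnegative local
martingale, and $\E(\kappa^2+N_\tau)\le\kappa^2$ by Fatou's lemma. On the event
$\{\sup_{t\le T}Y_t\ge\kappa,\ A_T<\kappa^2\}$ we have $Y_0=A_0<\kappa^2$, so
$\tau>0$ and $\kappa^2+N_\tau\ge Y_\tau=\kappa$. Markov's inequality yields
\[
\Prob\Big(\sup_{t\le T}Y_t\ge\kappa\Big)\le\kappa+\Prob(A_T\ge\kappa^2).
\]
As $\kappa$ is arbitrary, $\sup_{t\le T}Y_t\to0$ in probability. In other words,
$\|h\|_{L^4(Q_T)}+\sup_{t\le T}\|h(t)\|_{H^{-1}}\to0$ in probability. Since
$\ug-u=h+(v-u)$, the theorem follows from \eqref{v-to-u}.
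\end{proof}

\begin{remark}
The condition $\gamma=o(\delta^3)$ is needed only at the end of Lemma
\ref{lem-remainder}, where the factor $\eps$ gained from \eqref{D} must beat the
energy $F_3\le C\delta^{-1}$ injected by the noise. We do not claim that it is
optimal. As in \cite{Wu25}, the argument requires $\delta>0$ and a bounded
$\sigma'$, so it does not settle the unregularized conjecture of \cite{GLP99}.
\end{remark}

\end{document}
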